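\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,esint,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Dimensionality of Local Minimizers\\ under Power-Law Repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $d_\infty$-local minimizers of the interaction energy in $\R^N$ for
potentials with a power-law singularity, $\Delta W\sim-|x|^{-\beta}$ with
$0<\beta<N$. Balagu\'e, Carrillo, Laurent and Raoul proved that their dimension
is at least $\beta$. We show that they are absolutely continuous when
$\beta\ge N-1$, a range which cannot be enlarged. For every $\beta$ their
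dimension is exactly $\lfloor\beta\rfloor+1$ near nondegenerate points. For every
non-integer $\beta$ it is everywhere at least $\beta+\delta$, with
$\delta=\delta(N,\beta)>0$. Without the power-law structure, the bound $\beta$ is
attained.
\end{abstract}

\maketitle

\section{Introduction}

To a potential $W:\R^N\to(-\infty,+\infty]$ and a Borel probability measure $\mu$
one associates the interaction energy
\[
E_W[\mu]=\frac12\iint_{\R^N\times\R^N}W(x-y)\,d\mu(x)\,d\mu(y).
\]
This paper asks how small the sets charged by a local minimizer of $E_W$ can be.
Local minimizers are always compactly supported, and locality refers to the
transport distance $d_\infty$.

In models of swarming and self-assembly, $W$ repels at short distances and
attracts at long ones. The standard choices are the power laws and the Morse
potentials,
\begin{equation}\label{models}
W(x)=-\frac{|x|^\alpha}{\alpha}+\frac{|x|^\gamma}{\gamma}\quad(\alpha<\gamma),
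\qquad
W(x)=C_Re^{-|x|/\ell_R}-C_Ae^{-|x|/\ell_A}\quad
\Big(\frac{C_R}{\ell_R}>\frac{C_A}{\ell_A}\Big),
\end{equation}
where $|x|^0/0$ means $\log|x|$. Balagu\'e, Carrillo, Laurent and Raoul
\cite[Theorem 1]{BCLR} proved that if
\begin{equation}\label{rep}
-\Delta W(x)\ge c\,|x|^{-\beta}\quad\text{near the origin},\qquad 0<\beta<N,
\end{equation}
then the support of every part of a local minimizer has Hausdorff dimension at
least $\beta$. For power laws $\beta=2-\alpha$, and for Morse potentials
$\beta=1$. Their simulations, however, showed only integer dimensions. This
suggests that for potentials such as \eqref{models} the right lower bound is
\[
k:=\lfloor\beta\rfloor+1 .
\]

Much more has since been proved on either side of the range \eqref{rep}. For
Newtonian or stronger repulsion, local minimizers have bounded densities by the
work of Carrillo, Delgadino and Mellet \cite{CDM}; see \cite{BX} for anisotropic
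kernels of Newtonian homogeneity. For mild repulsion, Carrillo, Figalli and
Patacchini \cite{CFP} showed that the support is discrete. Inside the range
\eqref{rep}, minimizers are known explicitly for special exponents
\cite{CS,FM,Shu}. Carrillo and Shu \cite{CS} built oscillating potentials whose
minimizers have fractal-like features, and they excluded fractal behavior for some
power laws when $N=1$. They left open whether it occurs for power-law-like
potentials when $N\ge2$. As far as we know, for $N\ge2$ the bound $\beta$ has not
been improved without a convexity or symmetry assumption.

Our results concern potentials equal to a multiple of $-|x|^\alpha/\alpha$ plus a
less singular term, as in \eqref{models}; the precise hypothesis is (P) in
Section~\ref{prelim}. We assume neither radial symmetry nor convexity of the
energy.

\begin{itemize}
\item If $\beta\ge N-1$, every local minimizer is {\bf absolutely continuous}. If
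$\beta>N-1$, its density is in $L^p$ for all $p<1/(N-\beta)$
(Theorem~\ref{thmA}). The bound $\beta$ is thus replaced by $N$. This covers the
Morse potentials and the power laws with $0<\alpha\le1$ in the plane, and the
power laws with $-1<\alpha\le0$ in $\R^3$.

\item For every $\beta$, the kernel of the Hessian of $W*\mu$ has dimension at
least $k$ at $\mu$-almost every point. We call a point of the support
{\bf nondegenerate} if this dimension equals $k$. Near such a point $\mu$ has
dimension exactly $k$ (Theorem~\ref{thmB}).

\item For every non-integer $\beta$, all parts of $\mu$, degenerate or not, have
dimension at least $\beta+\delta$, where $\delta>0$ depends only on $N$ and
$\beta$ (Theorem~\ref{thmC}).
\end{itemize}

Two examples delimit these statements. The first shows that the dimension $k$ is
attained for every $\beta$, so the threshold $\beta=N-1$ for absolute continuity
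is sharp. The second shows that under the hypotheses of \cite{BCLR} alone the
dimension can be exactly $\beta$, so any improvement of the exponent needs an
additional hypothesis. We do not prove the bound $k$ at degenerate points when
$\beta<N-1$. There we obtain only $\beta+\delta$, and no gain if $\beta$ is an
integer.

The idea behind the first two theorems is the following. Near a point $x_0$ of the
support, $u=W*\mu-(W*\mu)(x_0)$ solves an obstacle problem of order higher than
two. The known estimates for such problems give bounded second derivatives
\cite{DHP}, which corresponds to the dimension $\beta$. If $\beta>N-2$, then
$\Delta^2u$ is bounded above where $u>0$; this sign was used in \cite{CS} for
radial minimizers. We deduce that $\sqrt u$ is subharmonic up to a bounded error.
This is a free boundary version of the Modica-type inequalities proved by Fazly,
Wei and Xu \cite{FWX} and by Ng\^o, Nguyen and Phan \cite{NNP} for entire positive
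solutions of fourth order equations. It implies that $\Delta u$ has bounded
variation, as in the second order obstacle problem \cite{BK}, and so gains one full
derivative.

Section~\ref{prelim} contains the hypothesis and the first and second order
conditions for minimality. Absolute continuity is proved in Section~\ref{secA},
nondegenerate points are treated in Section~\ref{secB}, and the bound
$\beta+\delta$ is proved in Section~\ref{secC}. The examples are in
Section~\ref{secE}.

\section{Preliminaries on Local Minimizers}\label{prelim}

We use the terminology of \cite{BCLR}. The distance $d_\infty(\mu,\nu)$ is the
infimum of $\sup_{(x,y)\in\supp\pi}|x-y|$ over all couplings $\pi$ of $\mu$ and
$\nu$. A part of $\mu$ is a nonzero measure $\nu$ with $0\le\nu\le\mu$. Throughout,
\[
0<\beta<N,\qquad \alpha=2-\beta,\qquad k=\lfloor\beta\rfloor+1,
\qquad\text{so that}\quad k-1\le\beta<k\le N .
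\]
Let $h_\alpha(x)=-|x|^\alpha/\alpha$, with $h_0(x)=-\log|x|$. Regarded as a
function on $\R^m\setminus\{0\}$, it satisfies
\begin{gather}
D^2h_\alpha=-|x|^{-\beta}\Big(\mathrm{Id}-\beta\,\frac{x\otimes x}{|x|^2}\Big),
\qquad \Delta h_\alpha=-(m-\beta)|x|^{-\beta},\label{hess}\\
\Delta^2h_\alpha=-\beta(m-\beta)(\beta+2-m)\,|x|^{-\beta-2}.\label{bilap}
\end{gather}
Our hypothesis on the potential is:
\begin{enumerate}
\item[(P)] $W:\R^N\to(-\infty,+\infty]$ is even, continuous, and of class $C^4$
outside the origin. There are $c_0,\eta,C>0$ such that $\psi=W-c_0h_\alpha$
satisfies
\[
|D^j\psi(x)|\le C|x|^{\alpha+\eta-j}\qquad\text{for }0<|x|\le1,\ 1\le j\le4 .
\]
\end{enumerate}
It holds for the power laws in \eqref{models} with $2-N<\alpha<2$ and any
$\gamma>\alpha$, for the Morse potentials if $N\ge2$, and whenever $\psi$ is even
and of class $C^4(\R^N)$.

In Sections \ref{prelim}--\ref{secC}, $W$ satisfies (P), $\mu$ is a local
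minimizer, and
\[
K=\supp\mu,\qquad V=W*\mu .
\]
We divide $W$ by $c_0$ and multiply it by an even smooth cutoff equal to $1$ on a
large ball. This preserves local minimality, and near $K$ it changes $V$ only by a
constant factor. So we assume that $c_0=1$ and that $W$ has compact support. Then
\begin{equation}\label{bounds}
|D^jW(x)|\le C|x|^{2-\beta-j}\qquad\text{for all }x\ne0,\ 1\le j\le4 .
\end{equation}
Unless stated otherwise, constants may depend on $W$ and $\mu$. The first lemma is
essentially contained in \cite{BCLR}.

\begin{lemma}\label{EL}
We have
\begin{equation}\label{riesz}
\sup_{x\in\R^N}\int\frac{d\mu(y)}{|x-y|^\beta}<\infty .
\end{equation}
Moreover $V\in C^{1,1}(\R^N)\cap C^4(\R^N\setminus K)$ and
$\nabla V=\nabla W*\mu$. There is $\eps_0>0$ such that $V(z)\ge V(x)$ whenever
$x\in K$ and $|z-x|<\eps_0$. In particular $\nabla V=0$ on $K$, and $V=V(x)$ on
$K\cap B(x,\eps_0)$.
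\end{lemma}

\begin{proof}
Comparison with a mollification of $\mu$ shows that $E_W[\mu]<\infty$. By (P) we
have $-\Delta W\ge c|x|^{-\beta}-C$ outside the origin, and
$W(0)-W(x)\ge c|x|^\alpha$ near it. Hence $W-C|x|^2$ is superharmonic. So $W$
satisfies hypotheses (H1)--(H4) of \cite{BCLR} and is $\beta$-repulsive; these
notions are recalled in Section~\ref{secE}. Corollary~1 of \cite{BCLR} states that
the generalized Laplacian satisfies $\Delta^0W*\mu\ge0$ on $K$. This bounds the
integral in \eqref{riesz} for $x\in K$. For general $x$, a nearest point
$\bar x\in K$ satisfies $|\bar x-y|\le2|x-y|$ for all $y\in K$, and \eqref{riesz}
follows.

Since $|W|+|\nabla W|=o(|x|^{-\beta})$ at the origin, \eqref{riesz} makes $W*\mu$
and $\nabla W*\mu$ continuous. The distributional derivatives of $W$ up to order
two are the pointwise ones, because $\beta<N$. By \eqref{bounds} and
\eqref{riesz}, $D^2W*\mu$ is bounded. Finally, \cite[Proposition~1]{BCLR} gives
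$V\ge V(x)$ a.e.\ in $B(x,\eps_0)$ for $x\in K$, with a radius independent of $x$
(see \cite[Remark 2.3]{CDM}). By continuity this holds in the whole ball.
\end{proof}

For $x\in\R^N$ and $r>0$ we introduce
\begin{gather*}
I(x,r)=\int\frac{r}{r+|x-y|}\,\frac{d\mu(y)}{|x-y|^\beta},\qquad
\tau(x,r)=\int\frac{r\,|x-y|}{(r+|x-y|)^2}\,\frac{d\mu(y)}{|x-y|^\beta},\\
P(x,r)=\int_{|x-y|\ge2r}D^2W(x-y)\,d\mu(y).
\end{gather*}
The function $I(x,\cdot)$ is increasing, bounded uniformly in $x$, and tends to $0$
as $r\to0$. The quantity $\tau=r\partial_rI$ is the contribution of the scale $r$.
We write $\tr_L$ for the trace of a quadratic form restricted to a subspace $L$.

\begin{lemma}\label{taylor}
There are $C_0=C_0(N,\beta)$, $C_1>0$ and $\bar r>0$ such that the following hold.
\begin{enumerate}
\item[(i)] If $|z-x|\le r\le\bar r$, then
\[
|\nabla V(z)-\nabla V(x)-P(x,r)(z-x)|\le C_0\,r\,\big(\tau(x,r)+\tau(z,r)+C_1r\big).
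\]
\item[(ii)] $\nabla V$ is differentiable at every point, $D^2V=D^2W*\mu$, and
$D^2V\ge0$ on $K$.
\item[(iii)] If $x\in K$, $r\le\bar r$ and $L$ is a subspace of dimension $k$, then
\[
\tr_LP(x,r)\ge\frac{k-\beta}2\int_{B(x,2r)}\frac{d\mu(y)}{|x-y|^\beta}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $|x-y|\ge2r$, apply Taylor's formula to $\nabla W(\cdot-y)$ and use
$|D^3W(\xi)|\le C(N,\beta)|\xi|^{-1-\beta}+C$. For $|x-y|<2r$, bound
$\nabla W(x-y)$ and $\nabla W(z-y)$ separately, using
$|\nabla W(\xi)|\le2|\xi|^{1-\beta}$ for $|\xi|\le3\bar r$. Integrating in $y$
gives (i).

Splitting the integral at $|z-y|=\eps r$ gives
$\tau(z,r)\le C\eps+C_\eps I(x,r)$ for $|z-x|\le r$. So the right side of (i) is
$o(r)$. Also $P(x,r)\to(D^2W*\mu)(x)$ by \eqref{riesz}. This proves
differentiability, and $D^2V\ge0$ on $K$ by Lemma~\ref{EL}.

By \eqref{hess} and (P), $-\tr_LD^2W(\xi)\ge\frac12(k-\beta)|\xi|^{-\beta}$ for
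$|\xi|\le2\bar r$, if $\bar r$ is small. Since $\tr_LD^2V(x)\ge0$, this gives
(iii).
\end{proof}

\section{Repulsion Close to Newtonian implies Full Dimensionality}\label{secA}

\subsection{Statement of the main result}

\begin{theorem}\label{thmA}
Suppose $W$ satisfies {\rm (P)} with $\beta\ge N-1$, and let $\mu$ be a compactly
supported local minimizer of $E_W$ with respect to $d_\infty$. Then $\mu$ is
absolutely continuous. In particular, the support of any part of $\mu$ has positive
Lebesgue measure and Hausdorff dimension $N$. If $\beta>N-1$, the density of $\mu$
belongs to $L^p(\R^N)$ for all $1\le p<1/(N-\beta)$.
\end{theorem}

\subsection{An estimate for the square root}

We state the main estimate in $\R^m$, since it will be used with $m=N$ here and
with $m=k$ in the next section.

\begin{proposition}\label{root}
Let $B\subset\R^m$ be an open ball. Let $u\in C^{1,1}(B)$ be nonnegative and of
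class $C^4$ in $\Omega=\{u>0\}$. Suppose that, for some continuous $G\ge0$ on
$\Omega$,
\begin{equation}\label{structure}
\Delta^2u\le C-G,\qquad |D^4u|\le C(1+G)\qquad\text{in }\Omega .
\end{equation}
Let $f=\sqrt u$. After replacing $B$ by a smaller concentric ball, the following
hold.
\begin{enumerate}
\item[(i)] $f$ is Lipschitz, and $\Delta f\ge-A$ in $\Omega$ for some $A>0$.
\item[(ii)] The function $v=(\Delta u+(2A+1)f)^{1/2}$ is positive in $\Omega$, and
\[
\int_\Omega\frac fv\,\big(G+|\nabla v|^2\big)\,dx<\infty .
\]
\item[(iii)] $\Delta u\in BV(B)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We shrink $B=B(0,R)$ finitely many times without changing notation.

(i) For a small fixed $t>0$ we have
$0\le u(x-t\nabla u(x))\le u(x)-\frac t2|\nabla u(x)|^2$. Hence
$|\nabla f|\le C$. Since $\Delta u=2f\Delta f+2|\nabla f|^2$, the function
$g=-\Delta f$ satisfies $|g|\le C/f$. Let
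$\mathcal L=f\Delta+4\nabla f\cdot\nabla$. Taking one more Laplacian gives
\[
\tfrac12\Delta^2u=-\mathcal Lg+g^2+2|D^2f|^2 .
\]
As $|D^2f|^2\ge g^2/m$, we obtain
\begin{equation}\label{KO}
\mathcal Lg\ge\Big(1+\frac2m\Big)g^2-C\qquad\text{in }\Omega .
\end{equation}
We use one barrier for the free boundary and one for $\partial B$. With $q=1+1/m$
and $b(x)=(R^2-|x|^2)^{-2}$,
\[
\mathcal Lf^{-q}=qf^{-q}g+q(q-3)f^{-q-1}|\nabla f|^2\le qf^{-q}g,
\qquad \mathcal Lb\le Cb^2 .
\]
For $\eps,M>0$ the function $g-\eps f^{-q}-Mb$ tends to $-\infty$ at
$\partial\Omega$, because $q>1$. If it is positive somewhere, it has a positive
interior maximum. At that point $g>\eps f^{-q}$ and $g>Mb$, and
\[
\mathcal Lg\le\eps qf^{-q}g+CMb^2\le qg^2+CMb^2 .
\]
With \eqref{KO} this gives $M^2b^2<g^2\le mC(1+Mb^2)$. Since $b\ge R^{-4}$, this is
impossible for a large $M$ independent of $\eps$. Letting $\eps\to0$ gives
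$g\le Mb$, which proves (i).

(ii) Let $\Phi$ be smooth and convex, with $\Phi=0$ on $[0,1]$ and $\Phi'=1$ on
$[2,\infty)$. Put $\Phi_t(s)=t\Phi(s/t)$. Then $\Phi_t(f)\in C^4(B)$ vanishes near
$\{u=0\}$, and
\begin{equation}\label{trunc}
\Delta\Phi_t(f)=\Phi_t'(f)\Delta f+\Phi_t''(f)|\nabla f|^2\ge-A .
\end{equation}
In what follows $\chi\ge0$ is any function in $C_c^\infty(B)$, and constants do not
depend on $t$. Since $\int\chi\,\Delta\Phi_t(f)=\int\Phi_t(f)\Delta\chi\le C$, we
get from \eqref{trunc} and (i) that
\begin{equation}\label{flux}
\int_\Omega\chi\,|\Delta f|<\infty,\qquad \int\chi\,\Phi_t''(f)|\nabla f|^2\le C .
\end{equation}
By (i), $v^2\ge2|\nabla f|^2+f$. So $v$ is positive, bounded and of class $C^2$ in
$\Omega$, and $\rho:=f/v\le\sqrt f$ is bounded. From
$2v\Delta v+2|\nabla v|^2=\Delta^2u+(2A+1)\Delta f$ we find
\[
\rho\,\big(\tfrac12G+|\nabla v|^2\big)\le-f\Delta v+C(1+|\Delta f|).
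\]
Multiply by $\chi\Phi_t(f)/f$, which lies between $0$ and $\chi$ and tends to
$\chi$ in $\Omega$. By \eqref{trunc} we have $\Delta(\chi\Phi_t(f))\ge-C$, so
\[
-\int\chi\,\Phi_t(f)\,\Delta v=-\int v\,\Delta\big(\chi\Phi_t(f)\big)\le C .
\]
Now (ii) follows from \eqref{flux} and Fatou's lemma.

(iii) Let $w=\Delta u=v^2-(2A+1)f$ and $Y=\nabla u/v^2$. In $\Omega$ we have
\[
|Y|\le2\rho,\qquad |\nabla w|\le Cv(1+|\nabla v|),\qquad
\dive Y=1-\frac{(2A+1)\rho+2Y\cdot\nabla v}{v}.
\]
Therefore
\[
|\nabla w|\le|\nabla w|\dive Y+C\rho\,(1+|\nabla v|^2).
\]
Multiply by $\chi\Phi_t'(f)$ and integrate the first term by parts. The term in
which the derivative falls on $\Phi_t'(f)$ is nonpositive, because
$Y\cdot\nabla f\ge0$. This leaves
\[
\int\chi\,\Phi_t'(f)|\nabla w|
\le C\int_\Omega\rho\,\big(1+|D^2w|+|\nabla v|^2\big)\le C,
\]
by \eqref{structure} and (ii). Next, $|w|\le2|\nabla f|^2+2f|\Delta f|$ and
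$f\Phi_t''(f)\le C$, so \eqref{flux} gives
\[
\int\chi\,|w|\,\Phi_t''(f)|\nabla f|\le C .
\]
Thus $w\,\Phi_t'(f)$ is bounded in $W^{1,1}_{\rm loc}(B)$. It converges to $w$ in
$L^1$, since $D^2u=0$ a.e.\ on $\{u=0\}$. This proves (iii).
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

For the endpoint $\beta=N-1$ we need the F.~and M.~Riesz theorem of Stein and
Weiss, see \cite[Chapter VII, \S3.2]{Stein}.

\begin{proposition}\label{FMR}
If a finite signed measure on $\R^N$ has Riesz transforms which are all finite
measures, then it is absolutely continuous.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $x_0\in K$ and $u=V-V(x_0)$ in $B(x_0,\eps_0)$. By Lemma~\ref{EL}, $u\ge0$ and
$\{u>0\}$ does not meet $K$. By \eqref{bilap} and (P), there is $c>0$ with
$\Delta^2W\le C-c|x|^{-\beta-2}$ for $x\ne0$. Together with \eqref{bounds}, this
gives \eqref{structure} with $G(x)=c\int|x-y|^{-\beta-2}d\mu(y)$.
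Proposition~\ref{root} shows that $w=\Delta V$ has bounded variation near every
point of $K$. It is of class $C^2$ outside $K$ and has compact support, so
\[
w\in BV(\R^N)\cap L^\infty(\R^N).
\]

We now recover $\mu$ from $w$. Let $s=N-\beta\in(0,1]$ and
$\Lambda=(-\Delta)^{s/2}$. A positive multiple of $|x|^{-\beta}$ is the fundamental
solution of $\Lambda$. Hence, for some $c_1>0$,
\begin{equation}\label{invert}
-\Lambda\Delta W=c_1\delta_0+\kappa,\qquad -\Lambda w=c_1\mu+\kappa*\mu,
\qquad\text{where }\kappa=-\Lambda\Delta\psi .
\end{equation}
We claim that $\kappa\in L^1\cap L^q$ for some $q>1$. By (P) and a dyadic partition
of unity,
\[
\Delta\psi=\varphi+\sum_{j\ge0}2^{j(\beta-\eta)}\varphi_j(2^j\,\cdot\,),
\]
where $\varphi$ is bounded together with two derivatives, and the $\varphi_j$ are
bounded in $C^2$ and supported in $B(0,2)$. The function $\Lambda\varphi$ is
bounded. The image under $\Lambda$ of the $j$-th term has $L^q$ norm at most
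$C2^{j(N-\eta-N/q)}$, which is summable for $q$ close to $1$. So
$\kappa\in L^q_{\rm loc}$. Since $\Delta W$ has compact support, \eqref{invert}
gives $\kappa=O(|x|^{-N-s})$ at infinity, and the claim follows.

Suppose $s<1$. From $w\in BV\cap L^\infty$ we get
$\|w(\cdot+z)-w\|_p\le C\min(|z|^{1/p},1)$. Therefore
\[
\|\Lambda w\|_p\le C\int\frac{\min(|z|^{1/p},1)}{|z|^{N+s}}\,dz<\infty
\qquad\text{for }1\le p<1/s .
\]
By Young's inequality, some convolution power of $\kappa$ lies in
$L^1\cap L^\infty$. Iterating the identity $c_1\mu=-\Lambda w-\kappa*\mu$ finitely
many times gives $\mu\in L^p$.

Suppose $s=1$. By \eqref{invert}, $\Lambda w$ is a finite measure. Up to sign, its
Riesz transforms are the finite measures $\partial_jw$. By Proposition~\ref{FMR},
$\Lambda w\in L^1$, and \eqref{invert} gives $\mu\in L^1$.
\end{proof}

\section{Nondegeneracy implies Integer Dimensionality}\label{secB}

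\subsection{Statement of the main result}

By Lemma~\ref{taylor}, the Hessian of $V$ exists and is nonnegative at every point
of $K$.

\begin{definition}
Let $K_j=\{x\in K:\dim\ker D^2V(x)=j\}$. The points of $K_k$ are called
nondegenerate, and those of $K_j$ with $j>k$ are called degenerate.
\end{definition}

\begin{theorem}\label{thmB}
Suppose $W$ satisfies {\rm (P)} with $0<\beta<N$, and let $\mu$ be a compactly
supported local minimizer of $E_W$ with respect to $d_\infty$.
\begin{enumerate}
\item[(i)] $\mu(K_j)=0$ for $j<k$.
\item[(ii)] Every point of $K_k$ has a neighborhood $U$ such that $K\cap U$ lies on
a $k$-dimensional Lipschitz graph, and $\mu$ vanishes on all Borel subsets of $U$
of Hausdorff dimension less than $k$.
\end{enumerate}
In particular, any part of $\mu$ which is not concentrated on the degenerate points
has a support of dimension at least $\lfloor\beta\rfloor+1$.
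\end{theorem}

\begin{remark}
If $\beta\ge N-1$ there are no degenerate points. If $N-2\le\beta<N-1$, they are
the points of $K$ where $\Delta V=0$. For spherical shells this is the borderline
of the fattening instability studied in \cite{BCLR2}.
\end{remark}

\subsection{Proof of Theorem \ref{thmB}}

We may assume $k<N$ in part (ii), since otherwise Theorem~\ref{thmA} applies. Let
$0\in K_k$, and choose coordinates $x=(x',x'')\in\R^k\times\R^{N-k}$ with
$\ker D^2V(0)=\R^k\times\{0\}$. We first eliminate $x''$ by minimizing $V$ in that
variable.

\begin{lemma}\label{reduce}
There are balls $B'\subset\R^k$, $B''\subset\R^{N-k}$ centered at $0$ and an
everywhere differentiable Lipschitz map $X(x')=(x',\phi(x'))$ on $B'$ such that
$K\cap(B'\times B'')\subset X(B')$. Along the graph, $\nabla_{x''}V=0$ and
$D^2_{x''}V>0$. The function $u=V\circ X-V(0)$ satisfies the hypotheses of
Proposition~{\rm\ref{root}} in $B'$, with
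\[
G(x')=c\int|X(x')-y|^{-\beta-2}\,d\mu(y),\qquad c>0 .
\]
\end{lemma}

\begin{proof}
Given $\eps>0$, choose $r\le\bar r$ with $\tr_{\R^k}P(0,r)<\eps$ and
$\mu(\partial B(0,2r))=0$. Then $P(\cdot,r)$ is continuous at $0$. By
Lemma~\ref{taylor}(iii), $\int_{B(x,2r)}|x-y|^{-\beta}d\mu(y)\le C\eps$ for all
$x\in K$ close to $0$. Apply the nearest point argument of Lemma~\ref{EL} to the
restriction of $\mu$ to a small closed ball. It gives
\begin{equation}\label{small}
\lim_{r\to0}\ \sup_{x\in\R^N}\int_{B(0,r)}\frac{d\mu(y)}{|x-y|^\beta}=0 .
\end{equation}
Hence $D^2V$ is continuous at $0$. For $x\notin K$ let
$G_j(x)=\int|x-y|^{-\beta-j}d\mu(y)$, so that $|D^3V|\le CG_1$ and
$|D^4V|\le CG_2$. By \eqref{small} and the Cauchy--Schwarz inequality, for each
$\eps>0$,
\begin{equation}\label{CS}
G_1^2\le\eps G_2+C_\eps\qquad\text{near }0 .
\end{equation}

The Lipschitz map $\nabla_{x''}V$ has a derivative which is continuous at $0$ and
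invertible in $x''$. By the contraction principle, its zero set in a small cylinder
$B'\times B''$ is the graph of a Lipschitz map $\phi:B'\to\frac12B''$. This graph
contains $K\cap(B'\times B'')$. Since $\nabla V$ is differentiable everywhere, so is
$\phi$, with $D\phi=-(D^2_{x''}V)^{-1}D_{x'}\nabla_{x''}V$. Thus $|D\phi|\le\eps$
if the cylinder is small.

By Lemma~\ref{EL}, $u\ge0$, and $\nabla u=(\nabla_{x'}V)\circ X$ is Lipschitz.
Where $u>0$ we have $X\notin K$. There $\phi$ is of class $C^3$, $u$ is of class
$C^4$, and $|D^2\phi|\le CG_1$. Denote partial derivatives in $x'$ by subscripts.
The vectors $X_{ij}$ lie in $\{0\}\times\R^{N-k}$, and $D^2V(X_i,e)=0$ for every
$e$ in this subspace. Consequently
\[
u_{ij}=D^2V(X_i,X_j),\qquad u_{ijl}=D^3V(X_i,X_j,X_l).
\]
Differentiating once more and using \eqref{CS}, we obtain
\begin{equation}\label{fourth}
|D^4u-D^4_{x'}V|\le C(\eps G_2+G_1^2)\le C\eps G_2+C_\eps .
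\end{equation}
Here functions on $\R^N$ are evaluated at $X(x')$, and $C$ does not depend on
$\eps$.

By \eqref{bilap} with $m=k$, the homogeneous function $\Delta^2_{x'}h_\alpha$ is
negative on $(\R^k\setminus\{0\})\times\{0\}$. So there is $c=c(k,\beta)>0$ such
that $\Delta_{x'}^2W(z)\le-2c|z|^{-\beta-2}$ whenever $|z|$ and $|z''|/|z'|$ are
small. This applies to $z=X(x')-y$ for $y\in K\cap(B'\times B'')$. The rest of $K$
is at a positive distance from $X(\frac12B')$. Therefore
$\Delta^2_{x'}V\le C_\eps-2cG_2$ on $X(\frac12B')\setminus K$. For small $\eps$,
\eqref{fourth} now gives \eqref{structure} in $\frac12B'$, which we rename $B'$.
\end{proof}

We shrink $B'$ so that the conclusions of Proposition~\ref{root} hold in it, and we
set $U=B'\times B''$.

\begin{lemma}\label{decay}
For $\mu$-a.e.\ $y=X(y')\in U$ we have $|\nabla V(X(x'))|=O(|x'-y'|^2)$ as
$x'\to y'$.
\end{lemma}

\begin{proof}
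Let $f$, $v$ and $\rho=f/v$ be as in Proposition~\ref{root}, extended by zero to
$\{u=0\}$. Then $\int\rho\,G<\infty$. Since $\beta+2\ge k+1$, Fubini's theorem
gives
\[
\int_{B'}\frac{\rho(x')}{|x'-y'|^{k+1}}\,dx'<\infty
\qquad\text{for $\mu$-a.e.\ }y\in U .
\]
Fix such a point. Write $B_r=B(y',r)\subset\R^k$ and $F(r)=\sup_{B_r}f$. Then
$\fint_{B_{2r}}\rho=o(r)$. The identity $v^2=\Delta u+(2A+1)f$ holds a.e. Testing
it with a cutoff function gives
\[
\fint_{B_{2r}}v^2\le C\Big(\frac{F(4r)^2}{r^2}+F(4r)\Big)
\le C\Big(\frac{F(4r)}r+r\Big)^2 .
\]
Apply the local maximum principle \cite[Theorem 9.20]{GT} with exponent $1/2$ to
\eqref{trunc}, and let $t\to0$. Since $f=\rho v$, we get
\[
F(r)\le C\Big(\fint_{B_{2r}}f^{1/2}\Big)^2+Cr^2
\le C\fint_{B_{2r}}\rho\ \fint_{B_{2r}}v+Cr^2\le o(1)\,F(4r)+Cr^2 .
\]
Iteration gives $F(r)=O(r^2)$. Finally, $|\nabla V\circ X|=|\nabla u|\le Cf$.
\end{proof}

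So the force nearly vanishes on the whole graph, and not only on $K$. We show by a
blow-up that a measure of dimension less than $k$ cannot do this.

\begin{lemma}\label{blowup}
If $y\in K\cap U$ satisfies the conclusion of Lemma~{\rm\ref{decay}}, then
$\mu(B(y,r))=O(r^d)$ for every $0<d<k$.
\end{lemma}

\begin{proof}
Translate the point to the origin, and let $T=DX(0)\R^k$. By Lemma~\ref{decay},
$D^2V(0)$ vanishes on $T$. Its rank is at least $N-k$, so $\ker D^2V(0)=T$.

Suppose $r^{-d}\mu(B(0,r))$ is unbounded. Choose $r_n\ge1/n$ at which this ratio is
at least half of its supremum over $[1/n,\infty)$, and let $m_n=\mu(B(0,r_n))$. Then
$r_n\to0$ and $r_n^d/m_n\to0$. The measures $\nu_n=\mu(r_n\,\cdot\,)/m_n$ satisfy
\begin{equation}\label{growth}
\nu_n(B(0,1))=1,\qquad \nu_n(B(0,R))\le2R^d\quad\text{for }R\ge1 .
\end{equation}
A subsequence converges weakly to a nonzero measure $\nu$ with the same growth
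bound. The maps $X_n(z')=X(r_nz')/r_n$ converge locally uniformly to $DX(0)$, so
$\nu$ is supported in $T$.

Let $g_n(z)=r_n^{\beta-1}\nabla W(r_nz)$. By (P), $g_n\to g=\nabla h_\alpha$ in
$C^1_{\rm loc}(\R^N\setminus\{0\})$, and $|D^jg_n(z)|\le C|z|^{1-\beta-j}$ for
$j\le2$. Fix a continuous function $\vartheta$ equal to $0$ in $B(0,1)$ and to $1$
outside $B(0,2)$. Put
\[
Z_n(z)=\int\Big(g_n(z-y)-\vartheta(y)\big[g_n(-y)+Dg_n(-y)z\big]\Big)\,d\nu_n(y),
\]
and define $Z$ in the same way from $g$ and $\nu$. We claim that
\begin{equation}\label{conv}
Z_n\circ X_n\to Z\circ DX(0)\qquad\text{in }L^1_{\rm loc}(\R^k).
\end{equation}
For bounded $z$ and large $y$ the integrand is $O(|y|^{-1-\beta})$. As
$d<\beta+1$, \eqref{growth} makes the tails uniformly small. Where
$|X_n(z')-y|<\eps$, we have $|g_n(X_n(z')-y)|\le C\eps|z'-y'|^{-\beta}$. As
$\beta<k$, this region contributes $O(\eps)$ in $L^1_{\rm loc}(\R^k)$. The same
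bounds hold for $Z$. Once these two regions are cut off continuously, the integrals
converge boundedly. This proves \eqref{conv}.

By the definition of $Z_n$, for some vectors $b_n$,
\begin{equation}\label{split}
\frac{r_n^{\beta-1}}{m_n}\nabla V(r_nz)=Z_n(z)+b_n+M_nz,\qquad
M_n=\frac{r_n^\beta}{m_n}\int\vartheta(y/r_n)D^2W(y)\,d\mu(y).
\end{equation}
The last integral tends to $D^2V(0)$. Hence the spectral projection $\Pi_n$ for the
$k$ lowest eigenvalues of $M_n$ tends to the orthogonal projection $\Pi$ onto $T$.
At $z=X_n(z')$, the left side of \eqref{split} is $O(r_n^{\beta+1}/m_n)=o(1)$ by
Lemma~\ref{decay}. Apply $\Pi_n$, which commutes with $M_n$. Along a subsequence,
\[
\Pi_nb_n+M_n\Pi_nX_n(z')\longrightarrow-\Pi Z(DX(0)z')\qquad\text{for a.e. }z' .
\]
The left side is an affine function of the point $\Pi_nX_n(z')$, which lies in a
$k$-plane and tends to $DX(0)z'$. Use barycentric coordinates with respect to $k+1$
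affinely independent points of convergence. It follows that $\Pi Z$ coincides a.e.\
on $T$ with an affine map.

Identify $T$ with $\R^k$. Let $\varphi$ be a Schwartz function with
$\widehat\varphi\in C_c^\infty(\R^k\setminus\{0\})$, so that all its moments
vanish. By \eqref{hess} and Fubini's theorem, which applies because $d<\beta+1$,
\[
0=\int_T\Pi Z\cdot\nabla\varphi=(k-\beta)\int\big(|\cdot|^{-\beta}*\varphi\big)\,d\nu .
\]
The Fourier transform of $|z|^{-\beta}$ on $\R^k$ is a positive multiple of
$|\xi|^{\beta-k}$. Thus $\widehat\nu$ is supported at the origin, and $\nu$ has a
polynomial density on $T$. The growth bound with $d<k$ forces $\nu=0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $x\in K_j$. Since $\nabla V=0$ on $K$, we have $D^2V(x)(z-x)=o(|z-x|)$ for
$z\in K$. So $K$ is tangent at $x$ to a $j$-plane. By the cone criterion
\cite[Lemma 15.13]{Mattila}, $K_j$ is covered by countably many Lipschitz graphs of
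dimension $j$; it is countable if $j=0$. By \eqref{riesz},
$\mu(B(x,r))=o(r^\beta)$ at every point. Hence $\mu$ vanishes on sets of finite
$\mathcal H^j$ measure for $j\le\beta$, see \cite[Theorem 6.9]{Mattila}. This proves
(i). Part (ii) follows from Lemmas \ref{reduce}--\ref{blowup} and the same density
theorem.
\end{proof}

\section{Improved Lower Bound on the Hausdorff Dimension}\label{secC}

The next result applies at all points of the support.

\begin{theorem}\label{thmC}
Let $\beta\in(0,N)$ be a non-integer. There is $\delta=\delta(N,\beta)>0$ such that,
if $W$ satisfies {\rm (P)} and $\mu$ is a compactly supported local minimizer of
$E_W$ with respect to $d_\infty$, then
\[
\iint\frac{d\mu(x)\,d\mu(y)}{|x-y|^{\beta+\delta}}<\infty .
\]
In particular, the support of any part of $\mu$ has Hausdorff dimension at least
$\beta+\delta$.
\end{theorem}

At each scale, either $I(x,\cdot)$ drops by a fixed factor or the support is close
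to a plane of dimension $k-1<\beta$. We count the scales of each kind as in the
quantitative stratification of Cheeger and Naber \cite{CN}. Let
$\theta,\eps\in(0,1/3)$ and $r_i=\theta^i$. We say that the index $i\ge0$ is
\emph{flat} for $x\in K$ if
\[
r_i\le\bar r\qquad\text{and}\qquad\tau(x,r_i)+C_1r_i\le\eps\,I(x,r_i).
\]

\begin{lemma}\label{flat}
Let $\eps\le(k-\beta)\theta/(12kC_0)$. Suppose that $S\subset K$ has diameter at
most $r_i$ and that $i$ is flat for all points of $S$. Then $S$ is a union of at
most $C_2\theta^{1-k}$ sets of diameter at most $r_{i+1}$, where $C_2=C_2(N)$.
\end{lemma}

\begin{proof}
Write $r=r_i$, and choose $x\in S$ with $2I(x,r)\ge\sup_SI(\cdot,r)$. Since
$\nabla V=0$ on $K$, Lemma~\ref{taylor}(i) gives
\[
|P(x,r)(z-x)|\le3C_0\,\eps\,r\,I(x,r)\qquad\text{for }z\in S .
\]
The region $|x-y|\ge2r$ contributes at most $\frac32\tau(x,r)\le\frac12I(x,r)$ to
$I(x,r)$. By Lemma~\ref{taylor}(iii), the $k$-th smallest eigenvalue of $P(x,r)$ is
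therefore at least $(k-\beta)I(x,r)/(4k)$. So $z-x$ lies within distance $\theta r$
of the span of the first $k-1$ eigenvectors, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Enlarge $C_2$ so that every set of diameter at most $r_i$ is a union of at most
$C_2\theta^{-N}$ sets of diameter at most $r_{i+1}$. Let $a=\beta-k+1>0$. Choose
$\theta$ with $2C_2\le\theta^{-a/3}$, then $\eps$ as in Lemma~\ref{flat}, and then
$\delta>0$ such that
\[
\lambda:=2\delta\Big(1+\frac4\eps\log\frac1\theta\Big)\le\frac a{3N}.
\]
These choices depend only on $N$ and $\beta$. Let
$S_n=\{x\in K:I(x,r_n)\ge r_n^{2\delta}\}$.

We first count the indices $i<n$ which are not flat for a given $x\in S_n$. At most
$2\delta n+C$ of them satisfy $r_i>\bar r$ or $C_1r_i>\frac\eps2r_n^{2\delta}$. The
others satisfy $\tau(x,r_i)>\frac\eps2I(x,r_i)$. Comparing the integrands shows that
$I(x,r)-I(x,r/2)\ge\frac12\tau(x,r)$, so for these indices
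\[
I(x,r_{i+1})\le(1-\eps/4)\,I(x,r_i).
\]
Since $I(x,1)\le C$ and $I(x,r_n)\ge r_n^{2\delta}$, at most $\lambda n+C$ indices
$i<n$ fail to be flat in total.

Split $S_n$ into at most $2^n$ classes according to which indices $i<n$ are flat.
Cover each class by $C$ sets of diameter at most $1$. Then subdivide these sets
successively for $i=0,\dots,n-1$, using Lemma~\ref{flat} at the flat indices. This
covers $S_n$ by at most $C(2C_2)^n\,r_n^{1-k-N\lambda}$ sets of diameter at most
$r_n$. By \eqref{riesz} each has mass at most $Cr_n^\beta$, so
\[
\mu(S_n)\le C(2C_2)^n\,r_n^{a-N\lambda}\le Cr_n^{a/3}\le Cr_n^{2\delta}.
\]
Hence $\int I(x,r_n)\,d\mu(x)\le Cr_n^{2\delta}$, and
\[
\iint\frac{d\mu(x)\,d\mu(y)}{|x-y|^{\beta+\delta}}
\le1+2\sum_{n\ge0}r_{n+1}^{-\delta}\int I(x,r_n)\,d\mu(x)<\infty .
\]
The bound on the dimension follows from the energy criterion
\cite[Theorem 8.7]{Mattila}.
\end{proof}

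\section{Examples}\label{secE}

\subsection{Minimizers of dimension $\lfloor\beta\rfloor+1$}

Anisotropy is known to flatten minimizers, see for instance \cite{CS2}. The
following simple instance shows that no bound larger than $k$ holds under (P). In
particular, Theorem~\ref{thmA} fails for every $\beta<N-1$.

\begin{proposition}
Let $0<\beta<N$ and write $x=(x',x'')\in\R^k\times\R^{N-k}$. For large $M$, the
potential $W(x)=h_\alpha(x)+\frac12|x'|^2+\frac M2|x''|^2$ has a local minimizer
whose support is a $k$-dimensional ball.
\end{proposition}

\begin{proof}
We have $-k<\alpha<\min(2,4-k)$. In this range, by \cite[Theorem 2]{FM}, the energy
of $h_\alpha+\frac12|x'|^2$ on $\R^k$ has a global minimizer $\mu$ with density
$c\,(R^2-|x'|^2)^{(\beta-k)/2}$ on a ball $B(0,R)$. Regard $\mu$ as a measure on
$\R^N$, and let $V=W*\mu$. The Euler--Lagrange conditions
\cite[Theorem 4]{BCLR} and continuity give $V(x',0)\ge2E_W[\mu]$, with equality on
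the support. Since $h_\alpha$ is a convex function of $|x|^2$,
\[
V(x',x'')\ge V(x',0)+\frac{|x''|^2}2\Big(M-\int\frac{d\mu(y')}{|x'-y'|^\beta}\Big).
\]
The integral is bounded, by Lemma~\ref{EL} in $\R^k$. So $V\ge2E_W[\mu]$ on $\R^N$
when $M$ is large.

Let $\nu$ be a compactly supported probability measure of finite energy, translated
so that its center of mass is $0$. Then
\[
E_W[\nu]-E_W[\mu]=\int V\,d(\nu-\mu)+E_W[\nu-\mu]\ge0 .
\]
Indeed, the quadratic terms do not contribute to $E_W[\nu-\mu]$, and $h_\alpha$ is
positive definite on signed measures of total mass zero.
\end{proof}

\subsection{Minimizers of dimension $\beta$}

We recall the hypotheses of \cite[Theorem 1]{BCLR}. Put
\[
-\Delta^\eps W(x)=\frac{2(N+2)}{\eps^2}\Big(W(x)-\fint_{B(x,\eps)}W\Big),\qquad
-\Delta^0W=\liminf_{n\to\infty}\big(-\Delta^{1/n}W\big).
\]
Hypotheses (H1)--(H4) ask that $W$ be bounded below, lower semicontinuous and
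uniformly locally integrable, and that $\Delta^\eps W\le C$ for $0<\eps<1$. The
potential is $\beta$-repulsive if $-\Delta^0W(x)\ge c|x|^{-\beta}$ near the origin,
with the value $+\infty$ at $x=0$. The potential constructed below is periodic and
does not satisfy (P).

\begin{proposition}
For every $0<\beta<N$ there is an even $\beta$-repulsive potential satisfying
{\rm (H1)--(H4)} which has a compactly supported global minimizer whose support has
Hausdorff dimension exactly $\beta$.
\end{proposition}

\begin{proof}
The integers $n_j=\min\{j,\lfloor j\beta/N+\sqrt j\rfloor\}$ have increments $0$ or
$1$. So $n_j=\#(J\cap[1,j])$ for some set $J$ of positive integers. Let
$\omega_1,\omega_2,\dots$ be independent and uniformly distributed in $\{0,1\}^N$.
Let $\mu$ be the law of $\sum_{j\in J}2^{-j}\omega_j$, and $\sigma$ the law of
$\sum_{j\notin J}2^{-j}\omega_j$. The support of $\mu$ is covered by $2^{Nn_j}$
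cubes of side $2^{-j}$, so its dimension is at most $\beta$. Since $\mu*\sigma$ is
Lebesgue measure on the unit cube, the Fourier coefficients satisfy
\begin{equation}\label{tile}
\widehat\mu(\xi)\,\widehat\sigma(\xi)=0\qquad\text{for }\xi\in\mathbb Z^N\setminus\{0\}.
\end{equation}

On the torus $\R^N/\mathbb Z^N$, let $p_j$ be the heat kernel at time $4^{-j}$. Let
$\Gamma$ be the solution of $-\Delta\Gamma=\delta_0-1$ with mean zero; it is
integrable and bounded below. With $\tilde\sigma$ the reflection of $\sigma$, define
\[
F_j=p_j*\sigma*\tilde\sigma,\qquad W_j=\Gamma*F_j,\qquad
W=\sum_{j\ge1}a_jW_j,\qquad a_j=2^{j\beta-Nn_j}.
\]
The $a_j$ are summable. The $W_j$ are smooth and even, uniformly bounded below,
bounded in $L^1$ of the torus, and $-\Delta W_j=F_j-1\ge-1$. So $W$, as a periodic
function on $\R^N$, satisfies (H1)--(H4).

Two independent samples of $\sigma$ share their first $j$ digits with probability
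$2^{-N(j-n_j)}$. Hence $F_j\ge c\,2^{Nn_j}$, that is $a_jF_j\ge c\,2^{j\beta}$, on
$B(0,2^{-j})$. Fatou's lemma gives $-\Delta^0W\ge\sum_ja_j(F_j-1)$, so $W$ is
$\beta$-repulsive.

Finally, by monotone convergence, every probability measure $\nu$ on $\R^N$
satisfies
\[
E_W[\nu]=\sum_ja_j\sum_{\xi\ne0}
\frac{\widehat p_j(\xi)\,|\widehat\sigma(\xi)|^2\,|\widehat\nu(\xi)|^2}{8\pi^2|\xi|^2}\ge0 .
\]
By \eqref{tile}, $E_W[\mu]=0$. Thus $\mu$ is a global minimizer, and
\cite[Theorem 1]{BCLR} shows that the dimension of its support is also at least
$\beta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCLR} D.~Balagu\'e, J.~A.~Carrillo, T.~Laurent and G.~Raoul,
Dimensionality of local minimizers of the interaction energy,
\emph{Arch. Ration. Mech. Anal.} 209 (2013), 1055--1088; arXiv:1210.6795.

\bibitem{BCLR2} D.~Balagu\'e, J.~A.~Carrillo, T.~Laurent and G.~Raoul,
Nonlocal interactions by repulsive-attractive potentials: radial ins/stability,
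\emph{Phys. D} 260 (2013), 5--25.

\bibitem{BK} H.~Br\'ezis and D.~Kinderlehrer,
The smoothness of solutions to nonlinear variational inequalities,
\emph{Indiana Univ. Math. J.} 23 (1974), 831--844.

\bibitem{BX} T.~Bullion-Gauthier and K.~Xiao,
$L^2$-regularity of minimizers of anisotropic interaction functionals,
arXiv:2609.19181.

\bibitem{CDM} J.~A.~Carrillo, M.~G.~Delgadino and A.~Mellet,
Regularity of local minimizers of the interaction energy via obstacle problems,
\emph{Comm. Math. Phys.} 343 (2016), 747--781.

\bibitem{CFP} J.~A.~Carrillo, A.~Figalli and F.~S.~Patacchini,
Geometry of minimizers for the interaction energy with mildly repulsive potentials,
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34 (2017), 1299--1308.

\bibitem{CS} J.~A.~Carrillo and R.~Shu,
From radial symmetry to fractal behavior of aggregation equilibria for
repulsive-attractive potentials,
\emph{Calc. Var. Partial Differential Equations} 62 (2023), Paper No.~28.

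\bibitem{CS2} J.~A.~Carrillo and R.~Shu,
Global minimizers of a large class of anisotropic attractive-repulsive interaction
energies in 2D, arXiv:2202.09237.

\bibitem{CN} J.~Cheeger and A.~Naber,
Lower bounds on Ricci curvature and quantitative behavior of singular sets,
\emph{Invent. Math.} 191 (2013), 321--339.

\bibitem{DHP} D.~Danielli, A.~Haj Ali and A.~Petrosyan,
The obstacle problem for a higher order fractional Laplacian, arXiv:2305.07201.

\bibitem{FWX} M.~Fazly, J.~Wei and X.~Xu,
A pointwise inequality for the fourth-order Lane--Emden equation,
\emph{Anal. PDE} 8 (2015), 1541--1563.

\bibitem{FM} R.~L.~Frank and R.~W.~Matzke,
Minimizers for an aggregation model with attractive-repulsive interaction,
\emph{Arch. Ration. Mech. Anal.} 249 (2025), Paper No.~15.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed.,
Springer, 1983.

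\bibitem{Mattila} P.~Mattila,
\emph{Geometry of Sets and Measures in Euclidean Spaces},
Cambridge University Press, 1995.

\bibitem{NNP} Q.~A.~Ng\^o, V.~H.~Nguyen and Q.~H.~Phan,
A pointwise inequality for a biharmonic equation with negative exponent and related
problems, arXiv:1705.02726.

\bibitem{Shu} R.~Shu,
A family of explicit minimizers for interaction energies, arXiv:2501.14666.

\bibitem{Stein} E.~M.~Stein,
\emph{Singular Integrals and Differentiability Properties of Functions},
Princeton University Press, 1970.

\end{thebibliography}

\end{document}
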